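\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\epsilon}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Liquid regions of interlaced patterns]{The liquid regions of discrete interlaced patterns: complete boundary and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A large uniformly random Gelfand-Tsetlin pattern with fixed top row has a liquid region, which depends only on the limiting density of that row. Duse and Metcalfe parameterised this region by the upper half-plane, and found its boundary for restricted classes of densities.

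We find the boundary for every density, with no assumption of regularity or of compact support. It consists of the analytic edge and an explicit family of disjoint straight segments. We compute its area and its Hausdorff dimension. Even for smooth densities the area can be positive, and the dimension can be any number in $[1,2]$.

We also solve the converse problem. For compactly supported densities we determine exactly which liquid regions occur, up to homeomorphisms that preserve each row.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discrete Gelfand-Tsetlin patterns and the liquid region}

This paper concerns the liquid region of large random lozenge tilings of a half-hexagon with arbitrary data on the upper side. We first recall the model, in the notation of Duse and Metcalfe, \cite{DM1}.

Fix integers $x_1^{(n)}>\cdots>x_n^{(n)}$. A Gelfand-Tsetlin pattern with this top row is an array of integers $y_i^{(r)}$, $1\le i\le r\le n$, with $y^{(n)}=x^{(n)}$ and $y_i^{(r+1)}\ge y_i^{(r)}>y_{i+1}^{(r+1)}$. Its entries record the vertical lozenges of a tiling. Choose a pattern uniformly, rescale by $\frac1n$, and suppose that $\frac1n\sum_i\delta_{x_i^{(n)}/n}$ converges weakly to a probability measure $\mu$. Then $\mu$ is dominated by Lebesgue measure, $\lambda$. We exclude only the case of a single packed block, which has no liquid region.

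\begin{hyp}\label{hyp}
$\mu$ is a probability measure with density $\varphi:\R\to[0,1]$. The numbers $a:=\inf\supp(\mu)\ge-\infty$ and $b:=\sup\supp(\mu)\le\infty$ satisfy $b-a>1$.
\end{hyp}

The particles form a determinantal process, \cite{DM1,Pet}. The saddle points which govern its kernel near a point $(\chi,\eta)$ are the roots of
\[
f'_{(\chi,\eta)}(w)=C(w)+\log(w-\chi)-\log(w-\chi-\eta+1),\qquad C(w):=\int\frac{\mu[dx]}{w-x}.
\]
Logarithms are principal. We write $\HH$ for the open upper half-plane, and $\overline\HH:=\HH\cup\R$.

\begin{definition}
The liquid region, $\LL$, consists of those $(\chi,\eta)\in\R\times[0,1]$ for which $f'_{(\chi,\eta)}$ has a root in $\HH$.
\end{definition}

\begin{definition}
$R$ is the open set of those $t\in\R$ such that, for some $\e>0$, $\varphi$ is a.e.\ equal to a constant from $\{0,1\}$ on each of $(t-\e,t)$ and $(t,t+\e)$. The non-trivial support is $S:=\R\setminus R$.
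\end{definition}

This is the set $R$ used in the proofs of \cite{DM1}. It is also described there as the interior of a closure, but that description can give a larger set when infinitely many intervals accumulate.

\subsection{Motivation and statement of main results}

When $\varphi$ is the indicator of finitely many intervals, $\partial\LL$ is an algebraic curve. See Petrov, \cite{Pet}, and see \cite{KO,ADPZ} for more general polygons. For any $\mu$ of compact support, \cite[Theorem 2.1]{DM1} shows that the root defines a homeomorphism $W:\LL\to\HH$. Denote its inverse by $Z=(\chi_\LL,\eta_\LL)$. It extends analytically to $R$, and $\EE:=Z(R)$ is called the \emph{edge}. The rest of $\partial\LL$ is found in \cite{DM1} provided that, on each side of each point, $\varphi$ is locally $0$, locally $1$, or locally bounded away from both.

The general problem is to find, for $t\in S$, the set $\partial\LL(t)$ of all limit points of $Z(w)$ as $w\to t$ in $\HH$. This is the subject of the sequel, \cite{DM2}, which is the closest earlier work. We follow the terminology of its arXiv version. A point $t\in S$ is \emph{generic} if $\partial\LL(t)=\{(t,1)\}$. It is \emph{regular} if $Z(w)\to(t,1)$ as $w\to t$ non-tangentially, and \emph{singular} if it is not regular. Let $\Sigma$ be the set of singular points.

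Under non-degeneracy hypotheses on $S$, \cite{DM2} gives sufficient conditions for a regular point to be generic. It identifies four classes of singular points, which are exhaustive for certain piecewise H\"older densities. It shows, under technical assumptions, that isolated singular points produce line segments. It also shows that $\partial\LL$ can have infinite length.

Our first three results assume only hypothesis \ref{hyp}.

\smallskip
\emph{The boundary} (theorems \ref{thmL} and \ref{thmB}). The map $W:\LL\to\HH$ is a homeomorphism, and its inverse has a non-tangential limit $Z(t)$ at every real $t$. Let $\Lambda_t$ be the closed segment from $Z(t)$ to $(t,1)$, which may be a single point. Then $\partial\LL(t)=\Lambda_t$ for every $t\in S$, and $\partial\LL$ is the disjoint union
\begin{equation}\label{eqMain}
\partial\LL=\Lambda_\infty\cup\EE\cup\bigcup_{t\in S}\Lambda_t .
\end{equation}
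Here $\Lambda_\infty$ is an explicit subset of the line $\eta=0$. In particular every regular point is generic.

\smallskip
\emph{The singular points} (theorem \ref{thmSing}). We express $Z(t)$ in terms of $\varphi$ for every $t$. The four classes of \cite{DM2} turn out to be exhaustive for every density, once an unnecessary side condition is dropped from the fourth.

\smallskip
\emph{The size of the boundary} (theorem \ref{thmSize}). With $\dim$ denoting Hausdorff dimension and $\dim\emptyset:=0$,
\[
\operatorname{Area}(\partial\LL)=\frac12\int_S(1-\eta_\LL(t))\,dt,
\qquad \dim\partial\LL=1+\dim\Sigma .
\]
For compact support we also decide when the length is finite. Section \ref{secEx} shows that $C^\infty$ densities give every dimension in $[1,2]$, and areas arbitrarily close to the upper bound $\frac12(b-a)$.

\smallskip
\emph{The classification} (theorem \ref{thmClass}). Let $\Pi:=\R\times(0,1]$. A \emph{row homeomorphism} is a homeomorphism of $\Pi$ which maps each horizontal line increasingly onto itself. Up to row homeomorphisms, the liquid regions of compactly supported measures are exactly the sets $\{(u,\eta)\in\Pi:\eta<g(u)\}$, where $g$ satisfies three explicit conditions. Two of them are topological. The third is a summability condition which ties the singular points to the depths of nearby arcs of the edge.

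\smallskip
The description of $\partial\LL$ rests on two known ideas. The first is to pass from $C$ to $e^C-1$. This is the Markov-Krein correspondence, which Bufetov and Gorin, \cite{BG}, used to relate this model to free probability. The second is Biane's parameterisation of a subordination curve by its real part, \cite{Bi}, developed for free convolution semigroups by Belinschi and Bercovici, \cite{BB}, and Huang, \cite{Hu}. On a single row, the map $\Theta$ of theorem \ref{thmL} is, up to scaling, the homeomorphism of \cite[Section 3]{Hu}. We include a proof because we need joint continuity up to the top row. The integral tests of theorem \ref{thmSing} are in the tradition of Aronszajn and Donoghue, \cite{AD}. The classification requires a different argument, which occupies section \ref{secClass}. Local statistics of the particles are not considered here.

\section{Geometry}

\subsection{The liquid region, $\LL$}

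Since $0\le\varphi\le1$ and $\int\varphi=1$, we have $-\pi<\im C<0$ on $\HH$. Hence $F:=1/(e^C-1)$ maps $\HH$ into itself, and $F(iv)/(iv)\to1$ as $v\to\infty$. Nevanlinna's theorem gives a real constant $c_0$ and a unique positive measure $\rho$, with $\int\rho[dx]/(1+x^2)<\infty$, such that
\begin{equation}\label{eqNev}
F(w)=c_0+w+\int\Big(\frac1{x-w}-\frac{x}{1+x^2}\Big)\rho[dx].
\end{equation}
Put $T:=\supp(\rho)$ and
\[
A(w)=A_\rho(w):=\int\frac{\rho[dx]}{|w-x|^2},\qquad w\in\overline\HH .
\]
If $t\in\R$ and $A(t)<\infty$, then \eqref{eqNev} converges absolutely at $t$ and defines a real number $F(t)$. Put $\Phi_\eta(w):=w-(1-\eta)F(w)$. Whenever $A(w)$ and $A(w')$ are finite,
\begin{equation}\label{eqDiff}
\begin{split}
\im F(w)&=(1+A(w))\im w,\\
F(w)-F(w')&=(w-w')(1+Q(w,w')),\\
\Phi_\eta(w)-\Phi_\eta(w')&=(w-w')\big(\eta-(1-\eta)Q(w,w')\big),
\end{split}
\end{equation}
where
\[
Q(w,w'):=\int\frac{\rho[dx]}{(w-x)(w'-x)},\qquad |Q(w,w')|\le\sqrt{A(w)A(w')}.
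\]
By a \emph{gap} of a closed subset of $\R$ we mean a component of its complement.

\begin{lem}\label{lemRho}\leavevmode
\begin{enumerate}
\item[(a)] $\rho\ne0$, and every non-zero finite positive measure $\rho$ arises from some $\mu$ satisfying hypothesis \ref{hyp}.
\item[(b)] $S$ is the set of non-isolated points of $T$, and $T\subset[a,b]$. If $T$ is bounded above then $b<\infty$, and if $T$ is bounded below then $a>-\infty$.
\item[(c)] $A:\overline\HH\to(0,\infty]$ is lower semicontinuous, and $A(w)\to A(t)$ as $w\to t\in\R$ non-tangentially. On each gap of $T$, $A$ is analytic with $A''>0$, and $A$ is continuous on the closure of the gap. The set $\{A=\infty\}$ is a dense subset of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $\rho=0$ exactly when $e^{C(w)}=(w+c_0+1)/(w+c_0)$, that is, when $\varphi$ is the indicator of an interval. Given $\rho\ne0$, define $F$ by \eqref{eqNev} and put $C:=\log(1+1/F)$. Then $-\pi<\im C<0$ and $ivC(iv)\to1$. So $C$ is the Cauchy transform of a probability measure, whose density lies in $[0,1]$ by Stieltjes inversion.

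For (b), let $t\in R$. Integrating explicitly over $(t-\e,t+\e)$ shows that $e^C$, and hence $F$, is meromorphic near $t$ and real on the axis. Thus $\rho$ vanishes on a punctured neighbourhood of $t$. Conversely, if $\rho$ vanishes there, then $e^C=1+1/F$ is meromorphic near $t$, and is real and of constant sign on each side of $t$. Since $-\frac1\pi\im C(x+i0)=\varphi(x)$ a.e., we get $\varphi=0$ where $e^C>0$ and $\varphi=1$ where $e^C<0$. So $t\in R$.

Outside $[a,b]$, $C$ is analytic, real and non-zero, which gives $T\subset[a,b]$. If $T$ is bounded above, then $F'\ge1$ on a half-line. Hence $1+1/F>0$, and so $\varphi=0$, near $+\infty$. The same argument applies at $-\infty$.

For (c), lower semicontinuity is Fatou's lemma. In a cone at $t$ we have $|w-x|\ge k|t-x|$ with $k>0$, so the non-tangential limit follows by dominated convergence if $A(t)<\infty$, and by semicontinuity otherwise. The claims about gaps follow by differentiation and monotone convergence. Finally, an interval of length $\delta$ which meets $\{A\le M\}$ has $\rho$-measure at most $M\delta^2$. Covering a bounded part of this set by $O(1/\delta)$ such intervals shows that it is $\rho$-null. Thus $A=\infty$ holds $\rho$-a.e.
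\end{proof}

We now define $Z=(\chi_\LL,\eta_\LL)$ on the whole of $\overline\HH$ by
\begin{equation}\label{eqZ}
\eta_\LL(w):=\frac{A(w)}{1+A(w)},\qquad \chi_\LL(w):=w-\frac{F(w)}{1+A(w)},
\end{equation}
with $Z(t):=(t,1)$ when $A(t)=\infty$. By \eqref{eqDiff}, $\chi_\LL$ is real. As before, $\Lambda_t$ is the closed segment from $Z(t)$ to $(t,1)$.

\begin{thm}\label{thmL}
There are a row homeomorphism $\Theta$ and a continuous map $W:\Pi\to\overline\HH$ with the following properties.
\begin{enumerate}
\item $Z(w)=\Theta(\re w,\eta_\LL(w))$ and $W(Z(w))=w$ for all $w\in\overline\HH$.
\item $\LL=W^{-1}(\HH)=\Theta(\{(u,\eta)\in\Pi:\eta<\eta_\LL(u)\})$. On $\LL$, $W$ is the unique root of $f'_{(\chi,\eta)}$ in $\HH$, and $W:\LL\to\HH$ is a homeomorphism with inverse $Z$.
\item $\Lambda_t=W^{-1}(t)=\Theta(\{t\}\times[\eta_\LL(t),1])$ for all $t\in\R$. So the segments $\Lambda_t$ partition $\Pi\setminus\LL$.
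\end{enumerate}
\end{thm}

\begin{proof}
For fixed $u$, the function $v\mapsto\eta_\LL(u+iv)$ is continuous on $[0,\infty)$ and decreases strictly to $0$. For $(u,\eta)\in\Pi$ put
\[
v(u,\eta):=\min\{v\ge0:\eta_\LL(u+iv)\le\eta\},\qquad\omega(u,\eta):=u+iv(u,\eta).
\]
For $y>0$, the conditions $v<y$ and $v>y$ read $\eta_\LL(u+iy)<\eta$ and $\eta_\LL(u+iy)>\eta$. Both are open, so $\omega$ is continuous. When $\eta<1$ we have $A(\omega)\le s:=\eta/(1-\eta)$, with equality if $v>0$. Hence $\Psi(u,\eta):=\Phi_\eta(\omega(u,\eta))$ is real. Put $\Psi(u,1):=u$. We show that:
\begin{enumerate}
\item[(i)] $\Psi$ is continuous on $\Pi$.
\item[(ii)] Each $\Psi(\cdot,\eta)$ is strictly increasing.
\item[(iii)] Each $\Psi(\cdot,\eta)$ maps onto $\R$.
\end{enumerate}

For $\eta<1$, (i) follows from \eqref{eqDiff}. At $\eta=1$ it follows from the bound
\[
(1-\eta)|F(\omega)-F(i)|\le|\omega-i|\big(1-\eta+\sqrt{A(i)\eta(1-\eta)}\big).
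\]

For (ii), suppose that $\eta<1$, $u\neq u'$ and $\Psi(u,\eta)=\Psi(u',\eta)$. The corresponding points satisfy $Q(\omega,\omega')=s$, and so
\[
\int\Big|\frac1{\omega-x}-\frac1{\overline{\omega'}-x}\Big|^2\rho[dx]=A(\omega)+A(\omega')-2s\le0 .
\]
This forces $\omega=\overline{\omega'}$, contradicting $u\ne u'$. Thus $\Psi(u',\eta)-\Psi(u,\eta)$ never vanishes, and by (i) it keeps the sign that it has at $\eta=1$.

For (iii), let $\eta<1$ and choose $w_0\in\HH$ with $A(w_0)\le s/4$. Then \eqref{eqDiff} gives $|\Phi_\eta(\omega)-\Phi_\eta(w_0)|\ge\frac\eta2|\omega-w_0|$, which tends to infinity with $|u|$.

So $\Theta(u,\eta):=(\Psi(u,\eta),\eta)$ is a continuous bijection of $\Pi$. Its inverse is continuous because the sets $\{\Psi(u_1,\eta)<\chi<\Psi(u_2,\eta)\}$ are open. Put $W:=\omega\circ\Theta^{-1}$. Part (1) holds since $\omega(\re w,\eta_\LL(w))=w$. Part (3) holds since $\omega^{-1}(t)=\{t\}\times[\eta_\LL(t),1]$ and $\Phi_\eta(t)$ is affine in $\eta$.

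For (2), note that $|\im f'_{(\chi,\eta)}|<\pi$ on $\HH$. So $w\in\HH$ is a root if and only if $(w-\chi)e^{C(w)}=w-\chi-\eta+1$, that is, $\chi=\Phi_\eta(w)$. Taking imaginary parts, this is equivalent to $(\chi,\eta)=Z(w)$. Thus $\LL=Z(\HH)$. The map $w\mapsto(\re w,\eta_\LL(w))$ takes $\HH$ continuously and bijectively onto $\{v>0\}=\{\eta<\eta_\LL(u)\}$, so (2) follows from (1).
\end{proof}

In \cite{DM1} the point $(\chi,\eta)$ is required to lie in the trapezoid $a+1-\eta\le\chi\le b$. Theorem 2.1 there shows that each $w\in\HH$ is the root for some point of the trapezoid. That point must be $Z(w)$, so our $\LL$ and $Z$ agree with theirs.

\subsection{The boundary of the liquid region, $\partial\LL$}

If $a$ or $b$ is finite, put $\chi_\infty:=\frac12+\int x\,\mu[dx]\in[-\infty,\infty]$. Define
\[
\Lambda_\infty:=\{(\chi,0):\ \chi\le\chi_\infty\text{ if }b<\infty,\ \text{ and }\chi\ge\chi_\infty\text{ if }a>-\infty\}.
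\]
This is a point if the support is compact, and the whole line if the support is unbounded in both directions. Otherwise it is a ray, or is empty when the mean is infinite.

\begin{thm}\label{thmB}
Let $\mu$ satisfy hypothesis \ref{hyp}. Then:
\begin{enumerate}
\item For every $t\in\R$, $Z(w)\to Z(t)$ as $w\to t$ non-tangentially.
\item $\partial\LL(t)=\{Z(t)\}$ if $t\in R$, and $\partial\LL(t)=\Lambda_t$ if $t\in S$.
\item $\partial\LL$ is the disjoint union \eqref{eqMain}, where $\EE=Z(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from lemma \ref{lemRho}(c) and theorem \ref{thmL}(1).

For (2), lower semicontinuity of $\eta_\LL$ gives $\partial\LL(t)\subset\Pi$. Since $W$ is continuous on $\Pi$ and inverts $Z$, it follows that $\partial\LL(t)=\partial\LL\cap W^{-1}(t)$. Now apply $\Theta^{-1}$. A point $(t,\eta)\in\Pi$ lies on the boundary of the open set $\{\eta<\eta_\LL(u)\}$ if and only if
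\[
\eta_\LL(t)\le\eta\le\limsup_{\R\ni u\to t}\eta_\LL(u).
\]
If $t\in R$, then $t$ is outside $T$ or isolated in $T$, and the upper limit is $\eta_\LL(t)$ by lemma \ref{lemRho}(c). If $t\in S$, the upper limit is $1$, because $\{A=\infty\}$ is dense in $T$. This proves (2), and also (3) inside $\Pi$. It remains to show that $\overline\LL$ meets the line $\eta=0$ exactly in $\Lambda_\infty$.

Suppose that $b<\infty$, and put $H(t):=t-F(t)$ for $t>b$. Then $H'=-A$, and $A$ decreases to $0$, so $H$ is convex. As $t\to\infty$ we have $tC(t)\to1$, and
\[
H(t)=t-\frac1{C(t)}+\frac12+o(1)=\frac1{tC(t)}\int\frac{tx}{t-x}\,\mu[dx]+\frac12+o(1)\to\chi_\infty ,
\]
using monotone convergence on $x<0$. For small $\eta$ there is a $t_\eta>b$ with $\eta_\LL(t_\eta)=\eta$. By theorem \ref{thmL}, the row of $\LL$ at height $\eta$ lies to the left of $\Phi_\eta(t_\eta)$. The convex function $\Phi_\eta(t)=\eta t+(1-\eta)H(t)$ has zero derivative at $t_\eta$, so this row lies to the left of $\Phi_\eta(t)$ for every $t>b$. Letting $\eta\to0$ and then $t\to\infty$, we see that $(\chi,0)\in\overline\LL$ implies $\chi\le\chi_\infty$. The argument for $a>-\infty$ is the same.

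Conversely, suppose that $(\chi_0,0)\notin\overline\LL$. Choose $\e<\eta_\LL(0)$ so that $O:=(\chi_0-\e,\chi_0+\e)\times(0,\e)$ misses $\overline\LL$. Then $W(O)$ is a real interval which avoids $0$, and which avoids $T$ by (2). Suppose that it lies in $(0,\infty)$, the other case being analogous. On $O$ we have $\eta_\LL(W)\le\eta$, and $\eta_\LL$ is bounded away from $0$ on compact sets. So $W\to\infty$ as $\eta\to0$. Hence $T$ is bounded above, $b<\infty$, and
\[
\chi=\Phi_\eta(W)\ge(1-\eta)H(W)\to\chi_\infty
\]
for each $\chi\in(\chi_0-\e,\chi_0+\e)$. Thus $\chi_0>\chi_\infty$, and $(\chi_0,0)\notin\Lambda_\infty$.
\end{proof}

\begin{cor}\label{corReg}
Every regular point is generic. The singular set is $\Sigma=\{t\in S:A(t)<\infty\}$, and it is an $F_\sigma$ set with empty interior.
\end{cor}

The last assertion follows from lemma \ref{lemRho}(c). The corresponding property of $A$ is familiar from the theory of rank one perturbations, \cite{DMS}.

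\subsection{The singular points, $\Sigma$}

\begin{thm}\label{thmSing}
Fix $t\in\R$, and put $\varphi_-:=\varphi-1_{(t-1,t)}$ and $\varphi_+:=\varphi-1_{(t,t+1)}$.
\begin{enumerate}
\item[(I)] If $c:=\int\frac{\varphi_-(x)}{t-x}dx$ converges absolutely, then $Z(t)=(t,1-e^c)$.
\item[(II)] If $c:=\int\frac{\varphi_+(x)}{t-x}dx$ converges absolutely, then $Z(t)=(t+e^{-c},1-e^{-c})$.
\item[(III)] If $d:=\int\frac{\varphi(x)}{(t-x)^2}dx<\infty$ then, with $c:=\int\frac{\varphi(x)}{t-x}dx$,
\[
Z(t)=\Big(t+\frac{e^{-c}-1}d,\ 1-\frac{2\cosh c-2}d\Big).
\]
\item[(IV)] If $d:=\int\frac{1-\varphi(x)}{(t-x)^2}dx<\infty$ then, with $c:=\mathrm{p.v.}\!\int\frac{\varphi(x)}{t-x}dx$,
\[
Z(t)=\Big(t+\frac{e^{-c}+1}d,\ 1-\frac{2\cosh c+2}d\Big).
\]
\end{enumerate}
In every other case $Z(t)=(t,1)$. Thus $t\in S$ is singular if and only if it satisfies the condition of \textup{(I)}, \textup{(II)} or \textup{(IV)}, or that of \textup{(III)} with $c\ne0$.
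\end{thm}

The direct statements are essentially those of \cite{DM2}. The new point is that there are no other cases.

\begin{proof}
Let $w=t+iv$ with $v\downarrow0$, and write $C(w)=\alpha-i\beta$, so that
\[
\alpha=\int\frac{(t-x)\varphi(x)\,dx}{(t-x)^2+v^2},\qquad
\frac\beta v=\int\frac{\varphi(x)\,dx}{(t-x)^2+v^2},\qquad
\frac{\pi-\beta}v=\int\frac{(1-\varphi(x))\,dx}{(t-x)^2+v^2}.
\]
In case (I), dominated convergence gives $ive^{C(w)}\to e^c$, so $F(w)=ive^{-c}+o(v)$. In case (II) it gives $e^{C(w)}\sim-ive^c$, so $F(w)=-1+ive^c+o(v)$. Both formulas now follow from \eqref{eqDiff} and \eqref{eqZ}. These equations also give
\[
Z(w)=\Big(t+\frac{v(e^{-\alpha}-\cos\beta)}{\sin\beta},\ 1-\frac{2v(\cosh\alpha-\cos\beta)}{\sin\beta}\Big).
\]
In case (III), $\alpha\to c$ and $\beta/v\to d$. In case (IV), $(\pi-\beta)/v\to d$, and $\alpha\to c$ because subtracting $1_{(t-1,t+1)}$ from $\varphi$ does not change $\alpha$. This proves the other two formulas.

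Now suppose that $Z(t)\ne(t,1)$, so that $A(t)<\infty$. By \eqref{eqDiff} and dominated convergence,
\[
F(w)=F(t)+iv(1+A(t))+o(v).
\]
Recall that $e^C=1+1/F$. If $F(t)\notin\{0,-1\}$, then $e^{C(w)}$ is within $O(v)$ of a non-zero real number. So $\beta=O(v)$ or $\pi-\beta=O(v)$, and monotone convergence gives (III) or (IV).

If $F(t)=0$, then $\alpha=-\log v+O(1)$. The function $1_{(t-1,t)}$ also contributes $-\log v+O(1)$ to $\alpha$, and so
\[
\int\frac{(t-x)\varphi_-(x)}{(t-x)^2+v^2}\,dx=O(1).
\]
The region $|x-t|\ge1$ contributes at most $1$ in modulus, and the integrand is non-positive elsewhere. Monotone convergence gives (I). If $F(t)=-1$, then $\alpha=\log v+O(1)$, and the same argument with $\varphi_+$ gives (II).
\end{proof}

\subsection{The size of $\partial\LL$}

On the gaps of $T$ we have $(1-\eta_\LL)F'=1$. Differentiating \eqref{eqZ} therefore gives
\begin{equation}\label{eqTan}
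Z'(t)=\eta_\LL'(t)\,(F(t),1),\qquad t\in\R\setminus T.
\end{equation}
So $Z'$ vanishes there exactly on $\mathcal C:=\{t\notin T:A'(t)=0\}$. These are the parameters of the cusps studied in \cite[Section 2.4]{DM1}. Since $A''>0$, each gap contains at most one. Let $\ell(t)$ be the length of $\Lambda_t$.

\begin{thm}\label{thmSize}\leavevmode
\begin{enumerate}
\item $\operatorname{Area}(\partial\LL)=\frac12\int_S(1-\eta_\LL(t))\,dt$. This is positive if and only if $\lambda(\Sigma)>0$.
\item $\dim\partial\LL=1+\dim\Sigma$.
\item If $\mu$ has compact support, then $\partial\LL$ has finite one-dimensional Hausdorff measure if and only if $\sum_{t\in\Sigma\cup\mathcal C}\ell(t)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Apart from the segments $\Lambda_t$ with $t\in\Sigma$, the boundary lies in two lines and countably many analytic arcs. For $0<\eta<1$ put $K_\eta:=\{t\in S:\eta_\LL(t)\le\eta\}$, a closed set. The segments meet the row at height $\eta$ in $\Phi_\eta(K_\eta)$.

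For (1), note that $\Phi_\eta$ is injective on $K_\eta$ by theorem \ref{thmL}, and Lipschitz by \eqref{eqDiff}. As $t'\to t$ within $K_\eta$, the functions $1/(t'-x)$ are bounded in $L^2(\rho)$ and converge $\rho$-a.e.\ to $1/(t-x)$. They therefore converge weakly, and $Q(t,t')\to A(t)$. So the derivative of $\Phi_\eta$ along $K_\eta$ is $\eta-(1-\eta)A(t)$ at each non-isolated point. The change of variables formula for Lipschitz maps gives
\[
\lambda(\Phi_\eta(K_\eta))=\int_{K_\eta}\frac{\eta-\eta_\LL(t)}{1-\eta_\LL(t)}\,dt .
\]
Integrating over $\eta$ proves (1).

For (2), fix $0<\eta_0<\eta_1<1$ and a non-empty compact $K\subset K_{\eta_0}$. The map $(t,\eta)\mapsto(\Phi_\eta(t),\eta)$ is Lipschitz on $K\times[0,1]$, and its image contains $\bigcup_{t\in K}\Lambda_t$. It maps $K\times[\eta_1,1]$ into this union. There it is bi-Lipschitz, since \eqref{eqDiff} gives $|\Phi_\eta(t)-\Phi_\eta(t')|\ge(\eta_1-\eta_0)|t-t'|$. So the union has dimension $1+\dim K$. Now $\Sigma$ is a countable union of such sets $K$. When $\Sigma=\emptyset$, the dimension is still at least $1$, because $\partial\LL$ separates the plane.

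For (3), on the gaps of $T$ we have $\ell=(1-\eta_\LL)\sqrt{1+F^2}$, and so
\[
\ell'=-\eta_\LL'\sqrt{1+F^2}+F/\sqrt{1+F^2}.
\]
Let $(t_1,t_2)$ be a bounded interval disjoint from $T\cup\mathcal C$. Then $\eta_\LL'$ has constant sign on it, and $Z$ is continuous on its closure. By \eqref{eqTan}, the length of the arc $Z((t_1,t_2))$ differs from $|\ell(t_2)-\ell(t_1)|$ by at most $t_2-t_1$. Also $|Z'(t)|=O(t^{-2})$ at infinity, so the two unbounded gaps give arcs of finite length.

Apply this estimate to the bounded gaps of $T\cup\mathcal C$, whose lengths sum to at most $b-a$. We have $\ell=0$ on $T\setminus\Sigma$, and each point is an end of at most two gaps. So a finite sum gives finite length. Conversely, finite length gives $\sum_\Sigma\ell<\infty$, since the segments are disjoint. Each point of $\mathcal C$ is the right end of a gap whose left end lies in $T$, so the estimate then gives $\sum_{\mathcal C}\ell<\infty$.
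\end{proof}

\subsection{Examples}\label{secEx}

\subsubsection{\bf Example 1:}
Let $\varphi(x)=\frac{15}{16}(x^2-1)^2$ on $[-1,1]$, the example left incomplete in \cite{DM1}. Here $\Sigma=\{-1,1\}$, and (III) holds at $\pm1$ with $c=\pm\frac54$ and $d=\frac52$. The missing parts of $\partial\LL$ are the two segments joining $(\pm1,1)$ to
\[
\big(\pm1+\tfrac25(e^{\mp5/4}-1),\ 1-\tfrac45(\cosh\tfrac54-1)\big).
\]

\subsubsection{\bf Example 2:}
Fix finite $a,b$ with $b-a>1$, and a compact nowhere dense set $K\subset[a,b]$. Choose $s\in(a,b-1)$ with $s,s+1\notin K$, and a smooth $\phi:\R\to[0,1]$ with $\{\phi>0\}=(a,b)\setminus K$. For small $\delta$, let $h$ be the mollification of $1_{[s,s+1]}$ by a smooth probability density supported in $[-\delta,\delta]$. Put
\[
\varphi:=(1-\delta\phi)h+\delta\kappa\phi,\qquad\kappa:=\frac{\int\phi h}{\int\phi}\in(0,1).
\]
This is a $C^\infty$ probability density with $0<\varphi<1$ on $(a,b)\setminus K$, and $S=\supp(\mu)=[a,b]$.

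Uniformly in $t\in K$ we have $\phi(x)=O((t-x)^2)$, and hence
\[
\int\frac{|\varphi(x)-1_{[s,s+1]}(x)|}{(t-x)^2}\,dx=O(\delta).
\]
So (III) holds on $K\setminus[s,s+1]$ and (IV) holds on $K\cap[s,s+1]$, with
\[
c=\log\Big|\frac{t-s}{t-s-1}\Big|+O(\delta),\qquad d=\frac1{|(t-s)(t-s-1)|}+O(\delta).
\]
In both cases theorem \ref{thmSing} gives $\eta_\LL=O(\delta)$, uniformly on $K$. Thus, for small $\delta$, $K\subset\Sigma\subset K\cup\{a,b\}$, and
\[
\dim\partial\LL=1+\dim K,\qquad\operatorname{Area}(\partial\LL)=\tfrac12\lambda(K)(1-O(\delta)).
\]
Every dimension in $[1,2]$ therefore occurs. Also the bound $\operatorname{Area}(\partial\LL)<\frac12(b-a)$, which follows from theorem \ref{thmSize}, is sharp. The trapezoid has area $b-a-\frac12$. So, taking $b-a$ close to $1$, the boundary can fill all but an arbitrarily small fraction of it.

\subsubsection{\bf Example 3:}
Corollary \ref{corReg} is also sharp. Let $\Sigma_0\subset[0,1]$ have empty interior and be an increasing union of non-empty compact sets $K_n$. Divide $[0,1]\setminus K_n$ into a locally finite family of compact intervals $I$, subdivided so finely that $\sum_I|I|^2/\operatorname{dist}(I,K_n)^2\le2^{-n}$. Let $\rho_n$ have an atom of mass $|I|^2$ at one point of each $I\setminus\Sigma_0$. Then $A_{\rho_n}$ is at most $2^{-n}$ on $K_n$, at least $1$ on $[0,1]\setminus K_n$, and finite on $\Sigma_0$. By lemma \ref{lemRho}, $\rho:=\sum_n\rho_n$ comes from a compactly supported $\mu$ with $S=[0,1]$ and $\Sigma=\Sigma_0$. In particular, almost every point of $S$ can be singular.

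\section{The classification of liquid regions}\label{secClass}

By theorem \ref{thmL}, $\LL$ is the image under a row homeomorphism of the region below the graph of $\eta_\LL|_\R$. We now find all the functions that arise, up to reparameterisation. For $g:\R\to(0,1]$, let $T_g$ be the closure of $\{g=1\}$.

\begin{thm}\label{thmClass}
Let $g:\R\to(0,1]$. There exist a compactly supported $\mu$ satisfying hypothesis \ref{hyp}, and an increasing homeomorphism $\psi$ of $\R$, with $g=\eta_\LL\circ\psi$, if and only if the following hold.
\begin{enumerate}
\item[(i)] $g$ is lower semicontinuous, takes the value $1$, and tends to $0$ at $\pm\infty$.
\item[(ii)] For each gap $J$ of $T_g$, $g$ is continuous on $\overline J$ and has no local maximum, strict or not, in $J$.
\item[(iii)] Let $U$ be a bounded open interval such that $U\cap T_g$ is countable and $\sum_{J\subset U}(1-\inf_Jg)<\infty$, the sum being over gaps of $T_g$. Then $g=1$ at every accumulation point of $U\cap T_g$.
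\end{enumerate}
Consequently, up to row homeomorphisms, the liquid regions of compactly supported measures are exactly the sets $\{(u,\eta)\in\Pi:\eta<g(u)\}$ with $g$ as above.
\end{thm}

To see the role of (iii), take $T_g=\{0,1,\frac12,\frac13,\dots\}$ and $g(0)=\frac12$. The $n$th arc of the edge can then reach depth $1/(n+1)$ below the top row for all $n$, but the depths $1/(n+1)^2$ are impossible.

By lemma \ref{lemRho}, the problem is to decide when $B:=g/(1-g)$ equals $A_\rho\circ\psi$ for a non-zero finite measure $\rho$ of compact support.

\subsection{Necessity of the conditions}

The conditions are invariant under $\psi$, so take $g=\eta_\LL$. Lemma \ref{lemRho}(c) gives $T_g=T$, and (i) and (ii) follow.

Suppose that (iii) fails. After translating, and reflecting $\rho$ if necessary, $A(0)<\infty$ and $U\cap T$ accumulates at $0$ from the right. Let $r\downarrow0$ within $U\cap T$. The gaps $J\subset(0,r)$ cover $(0,r)$ up to a null set. With $\beta_J:=\inf_JA$, the sum $\sigma:=\sum_{J\subset(0,r)}1/\beta_J$ tends to $0$.

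Let $\tau$ be the restriction of $\rho$ to $[-2r,2r]$, and let $G(t):=\int\tau[dx]/(t-x)$. The mass of $\tau$ is at most $4r^2A(0)$, and $A_{\rho-\tau}\le4A(0)$ on $(0,r)$. So for small $r$ we have $-G'=A_\tau\ge\beta_J/2$ on each $J$. For $\alpha>0$, the set $\{|G|\le\alpha\}$ therefore meets $J$ in length at most $4\alpha/\beta_J$. The weak type inequality for the Hilbert transform, \cite{Lo}, states that $\lambda(\{|G|>\alpha\})\le k\,\tau[\R]/\alpha$ with an absolute constant $k$. Hence
\[
r\le4kr^2A(0)/\alpha+4\alpha\sigma .
\]
Taking $\alpha=8kA(0)r$ gives $1\le64kA(0)\sigma$, which is false for small $r$.

\subsection{Measures with finitely many atoms}

In this section $\rho=\sum_{l=1}^kc_l\delta_{q_l}$, with $q_1<\dots<q_k$ and $c_l>0$. The \emph{level} of a gap of $\supp(\rho)$ is the infimum of $A_\rho$ on it. The two unbounded gaps have level $0$. On a bounded gap, $A_\rho$ is strictly convex and tends to infinity at both ends.

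An \emph{$\e$-perturbation} of $\rho$ is obtained by moving each atom by less than $\e$, changing the masses, and adding finitely many new atoms. The old atoms must keep their order and have positive mass. The absolute changes of mass and the new masses must sum to less than $\e$.

The next lemma subdivides a gap, with prescribed new levels, while leaving the levels of all other gaps exactly as they were. We also use its mirror image.

\begin{lem}\label{lemFinite}
Let $(q,q')$ be a gap of level $m$, with $q$ finite. Let $y\in(q,q')$ and $\e>0$.
\begin{enumerate}
\item[(a)] Suppose that $A_\rho'(y)\le0$. There is an $\e$-perturbation with one new atom, within $\e$ of $y$, which divides the gap into gaps of levels $A_\rho(y)$ and $m$, from left to right.
\item[(b)] Suppose that $A_\rho'(y)\ne0$ and $M>A_\rho(y)$. There is a $\sigma_0$ with the following property. For any $\beta_1,\dots,\beta_N\in[M,\infty)$ with $\sigma:=\sum_i1/\beta_i\ge\sigma_0$, there is an $\e$-perturbation with new atoms $z_1<\dots<z_N=y$ which divide the gap into gaps of levels $\beta_1,\dots,\beta_N,\inf_{(y,q')}A_\rho$, from left to right.
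\end{enumerate}
In both cases all other gaps keep their levels.
\end{lem}

\begin{proof}
We first set up two tools.

List the $k-1$ bounded gaps. In case (b), if $(q,q')$ is bounded, replace it in the list by $(y,q')$, with $y$ held fixed. Let $m_j$ be the infimum of $A_\rho$ on the $j$th interval. It is attained at a point $y_j$ which is either a non-degenerate critical point or $y$. So $m_j$ is locally a smooth function of the $q_l$ and $c_l$, and its differential is that of $A_\rho(y_j)$ with $y_j$ fixed.

These differentials are independent. Indeed, if $\sum_j\nu_j\,dm_j=0$, then $\sum_j\nu_j(x-y_j)^{-2}$ has a double zero at each of $q_1,\dots,q_k$. Its numerator has degree at most $2k-4$, so it vanishes identically, and all $\nu_j=0$. Hence, for every small $\delta$, there is a continuous family of measures $\rho_\theta$ with $k$ atoms, $\theta\in[-\delta,\delta]^{k-1}$, such that $\rho_0=\rho$ and the infima for $\rho_\theta$ are $m_j+\theta_j$. We take $\delta$ so small that these are $\frac\e2$-perturbations.

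Next, a continuous vector field $V$ on a compact convex set $K$ has an \emph{equilibrium}: a point $\xi\in K$ with $V(\xi)\cdot(\xi'-\xi)\ge0$ for all $\xi'\in K$. To find one, apply Brouwer's theorem to the projection of $\xi-V(\xi)$ onto $K$. If $K$ is a product, the inequality holds in each factor. In a factor which is an interval, the component of $V(\xi)$ vanishes unless it is positive with $\xi$ at the left end, or negative with $\xi$ at the right end.

In both cases we consider $\tilde\rho=\rho_\theta+\tau$, where $\tau$ carries the new atoms and depends on further parameters. Let $\tilde m_j$ be the infimum of $A_{\tilde\rho}$ on the $j$th listed interval of $\rho_\theta$. We take $\tilde m_j-m_j$ as the $\theta_j$-component of $V$. For fixed $\delta$, $\tilde m_j\to m_j+\theta_j$ uniformly as $\tau[\R]\to0$. This is because $\tau$ will be a single atom, or will lie outside the listed intervals, so almost minimising points can be chosen at a fixed distance from its support. Thus, when $\tau[\R]$ is small, $\tilde m_j=m_j$ for all $j$ at any equilibrium.

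For (a), let $\tau$ be an atom of small fixed mass at $z\in[y-\gamma,y+\gamma]\subset(q,q')$, where $0<\gamma<\e$. Let $m_-$ and $m_+$ be the levels of the gaps to its left and right. The function
\[
h(z):=\inf_{(q,z)}A_\rho-\inf_{(z,q')}A_\rho
\]
is strictly decreasing, and $h(y)=A_\rho(y)-m$. If $\delta$, and then $\tau[\R]$, are small, then $m_--m_+$ is uniformly close to $h(z)$. Take $h(y)-(m_--m_+)$ as the $z$-component of $V$. It is negative at $y-\gamma$ and positive at $y+\gamma$. So at an equilibrium $m_--m_+=A_\rho(y)-m\ge0$. Also $\min\{m_-,m_+\}=m$, which is automatic if $q'=\infty$. This proves (a).

For (b), let $z_0=z_0(\theta)$ be the atom of $\rho_\theta$ corresponding to $q$. Choose $\gamma,\delta>0$ so that, for all $\theta$, the interval $[y-\gamma,y]$ lies in the perturbed gap and $A_{\rho_\theta}\le M-\gamma$ on it. Let $L:=\max_\theta(y-z_0)$. For $\pi$ in the simplex $\{\pi_i\ge0,\ \sum_{i=1}^N\pi_i=1\}$, define $z_1,\dots,z_N$ by $z_i-z_{i-1}=\pi_i(y-z_0)$. Put
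\[
\tau:=\sum_{i=1}^N\frac c{\beta_i}\delta_{z_i},\qquad c\in[c_-,c_+],\qquad c_+:=\frac{4L^2}{\sigma^2},
\]
where $c_->0$ is chosen below. Then $\tau[\R]\le4L^2/\sigma$, which is as small as required once $\sigma_0$ is large. The numbers
\[
\kappa_i:=\beta_i\max_{[z_{i-1},z_i]}\frac1{A_{\tilde\rho}}
\]
are continuous in $(\theta,\pi,c)$, and $\kappa_i=0$ if and only if $\pi_i=0$. Take $(\kappa_1,\dots,\kappa_N)$ as the $\pi$-component of $V$, and $1-\kappa_1$ as the $c$-component.

At an equilibrium, $\pi_i>0$ only if $\kappa_i$ is the smallest of $\kappa_1,\dots,\kappa_N$. So the smallest is positive, all $\pi_i$ are positive, and all $\kappa_i$ have a common value $\kappa$. We must show that $\kappa=1$, for which it suffices to exclude $c=c_\pm$.

The atom at $z_i$ gives $\kappa\le(\beta_iL\pi_i)^2/c$. Summing the resulting lower bounds for $\pi_i$ gives $\sigma\sqrt{c\kappa}\le L$. So $c=c_+$ would give $\kappa\le\frac14$, which is impossible at an equilibrium. On the other hand, some point of $[y-\gamma,y]$ is at distance at least $\gamma/(2N+2)$ from every $z_i$. If $c_-$ is small and $c=c_-$, then $A_{\tilde\rho}<M$ at that point. This gives $\kappa>1$, which is also impossible.
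\end{proof}

\subsection{Sufficiency of the conditions}

Assume (i)--(iii). Put $B:=g/(1-g)$, $D:=\{B=\infty\}$, and from now on write $T:=T_g=\overline D$. By (ii), on each gap of $T$ the function $B$ is strictly monotone, or strictly decreasing and then strictly increasing. We build $\rho$ and $\psi$ together by a back-and-forth construction.

Call an interval \emph{thick} if it meets $T$ in an uncountable set. A thick interval has in its interior a point at which $T$ condenses from both sides. Any point of $D$ close enough to it cuts the interval into two thick intervals. Repeating this, we can cut a thick interval at points of $D$ into any finite number of thick intervals.

Let $P\subset D$ be finite and non-empty, let $\rho$ have exactly $|P|$ atoms, and let $X\subset\R\setminus T$ be finite. The set $P$ cuts $\R$ into closed \emph{cells} $I$, which correspond in order to the gaps $I^*$ of $\supp(\rho)$. Write $\uB(I):=\inf_IB$, and let $\uA(I)$ be the level of $I^*$. We say that:
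\begin{itemize}
\item $I$ is \emph{exact} if $\uA(I)=\uB(I)$.
\item $I$ is \emph{slack} if $\uA(I)<\uB(I)$, $I$ is thick, and $I\cap X=\emptyset$.
\item $x\in I\setminus T$ is \emph{left-visible} if $B$ is strictly decreasing near $x$, and $B>B(x)$ on $I\cap(-\infty,x)$. \emph{Right-visible} points are defined symmetrically.
\end{itemize}
The triple $(P,\rho,X)$ is a \emph{configuration} if every cell is exact or slack, and every point of $X$ is left-visible or right-visible. Unbounded cells are always exact, with both infima $0$. A visible point stays visible when $P$ is enlarged.

A configuration defines a map $\psi:P\cup X\to\R$. It sends the points of $P$ to the atoms, in order. It sends a left-visible $x\in I$ to the unique $y\in I^*$ with $A_\rho(y)=B(x)$ and $A_\rho'(y)<0$. For right-visible $x$ we require $A_\rho'(y)>0$ instead. In a cell, the left-visible points precede the right-visible ones, and $B$ decreases along the former and increases along the latter. So $\psi$ is strictly increasing.

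An \emph{$\e$-refinement} is a configuration $(P',\rho',X')$ with $P'\supset P$ and $X'\supset X$, in which $\rho'$ is an $\e$-perturbation of $\rho$ whose old atoms correspond to $P$, and $|\psi'-\psi|<\e$ on $P\cup X$.

\begin{lem}\label{lemMoves}
For every configuration and $\e>0$, any one of the following can be achieved by an $\e$-refinement.
\begin{enumerate}
\item A given $r\in D$ belongs to $P'$.
\item A given $x\notin T$, not a local minimum of $B$, belongs to $X'$.
\item Given a cell $I$ and a real $\beta<\uB(I)$, every new cell $I'\subset I$ has $\uA(I')\ge\beta$.
\item $\psi'(P'\cup X')$ meets a given non-empty open interval $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply lemma \ref{lemFinite} finitely many times, with tolerances as small as we please. Let $x\in X$. If the new atoms stay a fixed distance from $\psi(x)$, then $A_{\rho'}$ is $C^1$-close to $A_\rho$ near $\psi(x)$. So $A_{\rho'}$ takes the value $B(x)$ at a nearby point, with the same sign of derivative. That point is $\psi'(x)$, provided that it lies in the gap corresponding to the new cell of $x$. Thus we need only check that the new atoms fall strictly on the correct side of $\psi(x)$, for $x$ in the cell being divided.

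\emph{Part} (1). Let $r$ cut the cell $I$ into $I_1$ and $I_2$. Name these so that $\uB(I_2)=\uB(I)$ if $I$ is exact, and so that $I_2$ is thick if $I$ is slack. Then $I_1$ is bounded. By symmetry, suppose that $I_2$ is on the right. Choose $y\in I^*$ with $A_\rho'(y)\le0$ and $A_\rho(y)=\uB(I_1)$. If $\uB(I_1)=\infty$, we instead take $A_\rho(y)$ to be any sufficiently large number. Apply lemma \ref{lemFinite}(a). Then $I_2$ is of the same type as $I$. The cell $I_1$ is exact if $\uB(I_1)<\infty$, and otherwise it lies in $D$ and is slack.

If $x\in X\cap I$, then $I$ is exact. A point $x\in I_1$ has $B(x)>\uB(I_1)\ge\uB(I_2)$, so it is left-visible and $\psi(x)<y$. A point $x\in I_2$ is right-visible, or is left-visible with $B(x)<A_\rho(y)$. In both cases $\psi(x)>y$, as required.

\emph{Part} (2). By symmetry, suppose that $B$ decreases near $x$. Let $x_1$ be the left end of the gap of $T$ containing $x$. Then $B>B(x)$ on $[x_1,x)$. By lower semicontinuity this also holds on $[r,x)$ for some $r\in D$ with $r\le x_1$. Add $r$ by (1), so that $x$ is left-visible. If the cell of $x$ is now slack, cut it into two thick cells by (1), with $x\in I_1$. The cell of $x$ is then exact, and we may add $x$ to $X$.

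\emph{Part} (3). We may assume that $\uA(I)<\beta$, so $I$ is slack. Choose $y\in I^*$ with $A_\rho(y)=\beta$ and $A_\rho'(y)>0$, and choose $M\in(\beta,\uB(I))$. Cut $I$ into $N+1$ thick cells, with $N$ large, and apply lemma \ref{lemFinite}(b) with all $\beta_i=M$. The new cells are slack, with levels at least $\beta$.

\emph{Part} (4). We may assume that $Y$ misses $\psi(P\cup X)$. Shrinking $Y$ and using symmetry, assume that $Y\subset I^*$ and $A_\rho'<0$ on $Y$. Let $p<p'\le\infty$ be the ends of $I$. Choose $M\in A_\rho(Y)$ which is not the infimum of $B$ on any gap of $T$, and choose $y\in Y$ with $A_\rho(y)<M$. Let $x$ be the first point of $I$ with $B(x)\le M$. If there is none, which can happen only when $I$ is slack, put $x:=p'$. There are three cases.

Suppose first that $I$ is slack. If $[p,x]$ is thick, cut it into $N+1$ thick intervals, with $N$ large, and add the $N$ cutting points to $P$. Apply lemma \ref{lemFinite}(b) with all $\beta_i=M$. All the new cells are slack, and there is an atom at $y\in Y$. If $[p,x]$ is not thick, choose $r\in D\cap(x,p')$ with $[r,p']$ thick, and apply (1) with $I_2=[r,p']$. Since $\uB(I_1)\le M$, the cell $I_1$ is exact and $I_1^*$ contains a subinterval of $Y$. We start again with that subinterval, and so reach one of the next two cases.

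Suppose next that $I$ is exact and $x\notin T$. Then $B(x)=M$, and $x$ is not a local minimum, by the choice of $M$. So $x$ is left-visible. Adding it to $X$ gives $\psi'(x)\in Y$.

Suppose finally that $I$ is exact and $x\in T$. Then $x$ is not the right end of a gap of $T$, since the infimum of $B$ on that gap would be $M$. So $D$ accumulates at $x$ from the left. Choose $r_0\in D\cap(p,x)$ with $(r_0,x)\cap X=\emptyset$. Add $r_0$ by (1), with $I_2$ on the right. As $\uB([p,r_0])>M$, the new atom can be placed to the left of $y$, and at a fixed distance from it. For the new configuration we still have $y\in I_2^*$, $A_\rho(y)<M$ and $A_\rho'(y)<0$. Each point of $X\cap I_2$ is right-visible, or is left-visible with $B<B(x)\le M$. Its image was therefore to the right of $Y$, and is still to the right of $y$.

We claim that there are points $r_1<\dots<r_N$ in $D\cap(r_0,x)$, and finite $\beta_i\ge M$ with $\sum_i1/\beta_i$ as large as we please, such that the level $\beta_i$ makes $[r_{i-1},r_i]$ exact or slack. If $[r_0,x]$ is thick, use thick cells and $\beta_i=M$. Otherwise, since $g(x)<1$, condition (iii) gives
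\[
\sum_{J\subset(r_0,x)}\frac1{\inf_JB}=\infty .
\]
Choose finitely many of these gaps with a large sum, put one in each cell, and take $\beta_i:=\uB([r_{i-1},r_i])$. This proves the claim.

Now apply lemma \ref{lemFinite}(b). The last cell contains $x$ and the whole of $X\cap I_2$. It is exact, since neither of its infima has changed. There is an atom at $y\in Y$, as required.
\end{proof}

\begin{proof}[Completion of the proof of theorem \ref{thmClass}]
Start with one point of $D$, $\rho=\delta_0$ and $X=\emptyset$. Make a single sequence of the following tasks: (1) for $r$ in a countable dense subset of $D$; (2) for $x$ in a countable dense subset of $\R\setminus T$ containing no local minimum; and (4) for all intervals $Y$ with rational ends.

At stage $n$, perform the $n$th task. Then apply (3) to each bounded cell $I$ present at that moment, with
\[
\beta=\beta_n(I):=\min\{n,\uB(I)-\tfrac1n\}.
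\]
Call the result $(P_n,\rho_n,X_n)$, and its map $\psi_n$. The following are open conditions on the finitely many masses of $\rho_n$ and values of $\psi_n$:
\begin{itemize}
\item The masses are positive, and $\psi_n$ is strictly increasing.
\item If the task was (4), the image of $\psi_n$ meets $Y$.
\item For each cell $I=[p,p']$ just treated, $\min_{[\psi_n(p),\psi_n(p')]}A_{\rho_n}>\beta_n(I)-\frac1n$.
\end{itemize}
Choose the tolerances to be summable, and so small that the total effect of all stages after the $n$th preserves these conditions, also in the limit.

Put $P_\infty:=\bigcup_nP_n$ and $X_\infty:=\bigcup_nX_n$. The maps $\psi_n$ converge to a strictly increasing map $\psi$ on $P_\infty\cup X_\infty$. Its domain and its image are both dense in $\R$, so it extends to an increasing homeomorphism of $\R$. The masses converge in $\ell^1(P_\infty)$ to positive limits $c_p$. Put $\rho:=\sum_pc_p\delta_{\psi(p)}$. This is a finite measure with compact support $\psi(T)$. We show that $A_\rho\circ\psi=B$.

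Let $x\in X_\infty$, and choose $x'<x<x''$ in $X_\infty$, in the same gap of $T$. For large $n$, $\rho_n$ has no atom between $\psi_n(x')$ and $\psi_n(x'')$. Therefore
\[
B(x)=A_{\rho_n}(\psi_n(x))\to A_\rho(\psi(x)).
\]
By (ii) and lemma \ref{lemRho}(c), the identity extends to the closure of every gap of $T$. On $P_\infty$ both sides are infinite.

Any other point $x$ is a limit of points of $P_\infty$ from both sides. So the cells which contain it shrink to $x$. By lower semicontinuity, the numbers $\beta_n(I)$ for these cells tend to $B(x)$. The third condition above then gives $A_\rho(\psi(x))\ge B(x)$, since atoms added later only increase $A_\rho$.

For the reverse inequality, let $I_n$ be the cell of $P_n$ containing $x$, and let $y_n$ minimise $A_{\rho_n}$ on $I_n^*$. For fixed $p<x<p'$ in $P_\infty$, $y_n$ eventually lies between $\psi_n(p)$ and $\psi_n(p')$. So $y_n\to\psi(x)$. Also $A_{\rho_n}(y_n)\le\uB(I_n)\le B(x)$. Fatou's lemma, applied to the sum over $P_\infty$, gives $A_\rho(\psi(x))\le B(x)$.

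Finally, lemma \ref{lemRho} provides a compactly supported $\mu$ which corresponds to $\rho$, and for this measure $g=\eta_\LL\circ\psi$. The last assertion of the theorem follows from theorem \ref{thmL}(2).
\end{proof}

\end{document}
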